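\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\cross}{\mathsf{Cross}}
\newcommand{\V}{\mathcal V}
\newenvironment{cproof}
 {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\diamond$}}
 {\end{proof}}

\begin{document}

\title[Difference term blockers]
{Difference term blockers and a strong Maltsev condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 08B05; Secondary: 08A30, 08B10}
\keywords{difference term, strong Maltsev condition, locally finite variety,
compatible cross, absorption}

\begin{abstract}
We show that a locally finite variety has a difference term if and only if it
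has four ternary terms satisfying eight specified linear identities in two
variables. This answers a question of Valeriote. We show that, in an arbitrary
variety, the absence of a difference term is witnessed by a compatible cross
on the algebra of idempotent binary terms. We derive one congruence inclusion
that holds in every locally finite variety with a difference term.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the property ``existence of a difference term'',
and whether one finite system of identities can express it.

We start with congruences. A congruence $\alpha$ of an algebra is
\emph{abelian} if
\begin{equation}\label{tc}
t(\m a,\m c)=t(\m a,\m d)\quad\Longrightarrow\quad t(\m b,\m c)=t(\m b,\m d)
\end{equation}
for every term $t$ and all tuples with $\m a\equiv\m b$ and
$\m c\equiv\m d\pmod\alpha$. An algebra is abelian if its total congruence is.
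A ternary term $p$ is a \emph{difference term} for a variety $\V$ if
$\V\models p(x,x,y)\approx y$, and $p(a,b,b)=a$ whenever $(a,b)$ lies in an
abelian congruence of a member of $\V$. Congruence modular varieties and
congruence meet-semidistributive varieties have difference terms. Parts of the
theory of these two classes, including commutator theory and finite basis
theorems, extend to varieties with a difference term
\cite{kearnes,ksw-basis,lipparini}.

A \emph{strong Maltsev condition} asks for terms that satisfy a fixed finite
set of identities. Among locally finite varieties, having a Taylor term is
equivalent to such a condition \cite{siggers}. So is congruence
meet-semidistributivity, but congruence modularity is not \cite{kkvw}.
Having a difference term is known to be a Maltsev condition \cite{ks-comm}.
A simpler form of it for locally finite varieties appears in
\cite{ksw-simpler}, and a polynomial time test for finite idempotent algebras
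in \cite{dfv}. These Maltsev conditions involve a number of terms that depends
on the variety. Valeriote asked whether there is a strong Maltsev condition
for a difference term for finite algebras, and if so, what it is
\cite[Question~1]{vanderbilt}.

We will prove that the following system is such a condition:
\begin{equation}\label{system}
\begin{gathered}
p(x,x,y)\approx y,\qquad p(x,y,y)\approx q(x,y,y),\qquad
q(x,x,y)\approx s(x,y,y),\\
q(x,y,x)\approx s(x,y,x)\approx s(x,x,y)\approx
r(x,y,x)\approx r(x,x,y)\approx r(x,y,y).
\end{gathered}
\end{equation}
That is, \emph{a locally finite variety has a difference term if and only if
it has terms $p,q,r,s$ satisfying \eqref{system}.} If the common value of the
second line were $x$, then $s,q,p$ would be a short chain of directed Gumm
terms \cite{kkmm}. The role of $r$ is to force this value to be $x$ inside
abelian congruences only.

Next we discuss crosses. If $U$ and $W$ are nonempty proper subsets of $A$,
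then the relation
\[
\cross(U,W)=(U\times A)\cup(A\times W)
\]
is a (binary) \emph{cross} on $A$. It is \emph{thin} if $|U|=|W|=1$. Extending
a lemma of Kearnes and Tschantz \cite{kt}, Kearnes and Szendrei \cite{ks-cube}
characterized cube terms in idempotent varieties by studying the relations
that thin crosses generate in the free algebra on $x,y$. If the desired tuple
is not generated, then a maximal choice of subuniverses, together with the
endomorphisms that fix $x$, produces a compatible cross.

In Section~\ref{blockers} we use their maximality
argument to show that a variety has either a difference term or a compatible
cross of a special kind, which we call a difference term blocker. If there is
no blocker and the free algebra is finite, then an endomorphism fixing $x$
maps it onto a subalgebra with no nonconstant affine maps. In
Section~\ref{blocks} we show that, over such an algebra, a relation whose
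binary projections contain thin crosses satisfies a strong fullness property.
This is the main step, and it also uses absorption theory.
Section~\ref{finite} contains the answer to Valeriote's question, and
Section~\ref{inclusion} a consequence for congruences. We make no claim about
the necessity of \eqref{system} in the absence of a finiteness hypothesis.

\section{Difference terms and crosses}\label{blockers}

Let $\m A$ be an algebra and $G$ an abelian group. A map
$\varphi\colon A\to G$ has \emph{degree less than $k$}, where $k\ge1$, if
\begin{equation}\label{degree}
\sum_{e\in\{0,1\}^k}(-1)^{e_1+\dots+e_k}\,
\varphi\bigl(f(a_1^{e_1},\dots,a_k^{e_k})\bigr)=0
\end{equation}
for every $k$-ary polynomial $f$ of $\m A$ and all $a_i^0,a_i^1\in A$.
The maps of degree less than $1$ are the constant ones. We call the maps of
degree less than $2$ \emph{affine}. Let $\lambda_{\m A}$ be the set of pairs
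that are identified by every affine map from $A$ to an abelian group (compare
the linear commutator of \cite{ks-comm}). We call $\m A$ \emph{perfect} if
$\lambda_{\m A}=A^2$.

\begin{lm}\label{basics}
Let $\m A$ be an algebra.
\begin{enumerate}
\item $\lambda_{\m A}$ is a congruence.
\item Every homomorphism $\m A\to\m B$ maps $\lambda_{\m A}$ into
$\lambda_{\m B}$.
\item If $\m A$ is perfect, then every map on $A$ that has degree less than
$k$ for some $k$ is constant.
\end{enumerate}
\end{lm}

\begin{proof}
If an affine map is preceded by a unary polynomial or by a homomorphism, the
result is again affine. This gives (1) and (2).

For (3), let $k$ be least such that $\varphi$ has degree less than $k$, and
suppose that $k\ge2$. Then \eqref{degree} fails with $k-1$ in place of $k$, so
for suitable $f$ and $a_i^0,a_i^1$ the map
\[
\psi(z)=\sum_{e\in\{0,1\}^{k-2}}(-1)^{e_1+\dots+e_{k-2}}\,
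\varphi\bigl(f(a_1^{e_1},\dots,a_{k-2}^{e_{k-2}},z)\bigr)
\]
is not constant. Substituting a binary polynomial for $z$ and applying
\eqref{degree} shows that $\psi$ is affine. Hence $\m A$ is not perfect.
\end{proof}

For a variety $\V$, let $\m F^+=\m F_{\V}(x,y)$, and let $\theta$ be the
kernel of the endomorphism $x\mapsto x$, $y\mapsto x$. The $\theta$-class $F$
of $x$ consists of the idempotent binary terms. Let $\m F$ be the algebra on
$F$ whose operations are all the idempotent terms of $\V$. It is freely
generated by $x,y$ in the variety $\V^{\rm id}$ generated by the idempotent
reducts of the members of $\V$.

An idempotent variety is \emph{Taylor} if it contains no $2$-element algebra
whose operations are all projections. An idempotent algebra is Taylor if it
generates such a variety. We will use the theorem of \cite{ks-comm} that every
abelian algebra in a Taylor variety is quasi-affine, i.e., embeds in a reduct
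of an algebra polynomially equivalent to a module. Such an embedding is an
injective affine map.

A \emph{difference term blocker} for $\m F$ is a pair $(U,W)$ of nonempty
proper subuniverses such that $\cross(U,W)$ is a subuniverse of $\m F^2$ and
$W$ is a union of $\lambda_{\m F}$-classes.

\begin{thm}\label{main1}
The following are equivalent for any variety $\V$.
\begin{enumerate}
\item $\V$ has a difference term.
\item $\m F$ has no difference term blocker.
\item There is a term $p$ such that $p(x,x,y)=y$ and
$p(x,y,y)\equiv x\pmod{\lambda_{\m F}}$ in $\m F$.
\end{enumerate}
If these conditions hold, then $\V^{\rm id}$ is Taylor.
\end{thm}

\begin{proof}
We first derive the last statement from (3). Suppose that $\V^{\rm id}$
contains an algebra of projections on $\{0,1\}\subseteq\mathbb Z$. The
homomorphism from $\m F$ with $x\mapsto0$, $y\mapsto1$ is then an affine map.
Since $p$ must act as the third projection, this map separates $p(x,y,y)$ from
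$x$, contrary to (3).

For $(3)\Rightarrow(1)$, let $a,b$ lie in a class $B$ of an abelian
congruence. Under the idempotent terms, $B$ is an abelian algebra
$\m B\in\V^{\rm id}$. It is quasi-affine, so $\lambda_{\m B}$ is the equality
relation. By Lemma~\ref{basics}~(2) we have $p(a,b,b)=a$.

For $(1)\Rightarrow(3)$, let $p$ be a difference term and let
$\varphi\colon F\to G$ be affine.

\begin{clm}\label{lift}
Let $f$ be a polynomial of $\m F^+$. If $\m a\equiv\m b$ and
$\m c\equiv\m d\pmod\theta$, and $f(\m a,\m c)\in F$, then
\[
\varphi f(\m a,\m c)-\varphi f(\m a,\m d)
=\varphi f(\m b,\m c)-\varphi f(\m b,\m d).
\]
\end{clm}

\begin{cproof}
All four values of $f$ lie in $F$. If $g(x,y)$ and $g'(x,y)$ are
$\theta$-related, then $g(x,x)=g'(x,x)$. We can therefore pass from $\m a$ to
$\m b$, and from $\m c$ to $\m d$, by steps that each change one entry from
$g(x,y)$ to $g(x,x)$ or back, for some term $g$. By telescoping it is enough
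to treat one step on each side. The four values are then
$t(g(x,z),h(x,z'),x,y)$ with $z,z'\in\{x,y\}$, for some terms $t,g,h$. As a
term in $z,z',x,y$ this expression is idempotent, because its values lie in
$F$. So it defines a binary polynomial of $\m F$, and \eqref{degree} applies.
\end{cproof}

Let $\delta$ consist of all $(a,b)\in\theta$ such that
$\varphi f(a)=\varphi f(b)$ for every unary polynomial $f$ of $\m F^+$ with
$f(a)\in F$. This is a congruence of $\m F^+$. Applying Claim~\ref{lift} to
the composites $f\circ t$ verifies \eqref{tc} for $\theta/\delta$. Hence
$p(x,y,y)\equiv x\pmod\delta$, and so $\varphi(p(x,y,y))=\varphi(x)$.

For $(3)\Rightarrow(2)$, suppose that $(U,W)$ is a blocker. Choose $u\in U$,
$u'\notin U$, $w\in W$ and $w'\notin W$. Applying $p$ to the pairs
$(u,w'),(u,w),(u',w)$ of the cross yields $(u',p(w',w,w))$. By
Lemma~\ref{basics}~(2) the second entry is $\lambda_{\m F}$-related to $w'$.
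So this pair is outside the cross, a contradiction.

For $(2)\Rightarrow(3)$ we adapt the argument of \cite{ks-cube,kt}. Let
$\m M=\m F/\lambda_{\m F}$, with generators $\bar x,\bar y$. For a subuniverse
$W$ of $\m M$ containing $\bar y$, put
\[
R_W=\bigl\langle(\{x\}\times M)\cup(F\times W)\bigr\rangle_{\m F\times\m M}.
\]
Recall that $\langle X\times Y\rangle=\langle X\rangle\times\langle Y\rangle$
in idempotent algebras. Thus $R_{\{\bar y\}}$ is generated by
$(x,\bar x),(x,\bar y),(y,\bar y)$, and if (3) fails, then it omits
$(y,\bar x)$. Use Zorn's Lemma to choose $W$ maximal with
$(y,\bar x)\notin R_W$, and let
\[
U=\{a\in F:(a,\bar x)\in R_W\}.
\]
Then $U$ is a subuniverse, $x\in U$, $y\notin U$ and $\bar x\notin W$.
Since $R_W$ contains $U\times\{\bar x,\bar y\}$, it contains $U\times M$.

Let $(a,m)\in R_W$ with $m\notin W$. The set
$F\times\langle W\cup\{m\}\rangle$ is generated by $R_W\cup\{(y,m)\}$, so by
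maximality $(y,\bar x)$ is too. The endomorphism of $\m F\times\m M$ that acts
as $x\mapsto x$, $y\mapsto a$ on $\m F$ and as the identity on $\m M$ maps
$R_W\cup\{(y,m)\}$ into $R_W$. Hence $(a,\bar x)\in R_W$, that is, $a\in U$.
This shows that $R_W=(U\times M)\cup(F\times W)$. Therefore $U$ and the
inverse image of $W$ in $F$ form a blocker.
\end{proof}

\begin{exmp}
Let $\V$ be generated by $\m L=(\{0,1\};x\vee y\vee z)$ and
$\m Z=(\mathbb Z_2;x+y+z)$. The set $(\{1\}\times Z)\cup(L\times\{0\})$ is a
subuniverse of $\m L\times\m Z$. Its inverse image under surjections
$\m F\to\m L$ and $\m F\to\m Z$ is the cross of a blocker. So $\V$ has no
difference term, although it is Taylor.
\end{exmp}

\section{Producing full blocks}\label{blocks}

All algebras in this section are finite and idempotent. We use absorption only
in its ternary form: a nonempty subuniverse $B$ \emph{absorbs} $\m A$ if some
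ternary term $w$ satisfies
\[
w(A,B,B)\cup w(B,A,B)\cup w(B,B,A)\subseteq B.
\]
An algebra is \emph{absorption-free} if no proper subuniverse absorbs it.
Surjective homomorphisms preserve absorption, under both images and inverse
images. A subdirect relation $R\le\m A\times\m B$ is \emph{linked} if it is
connected as a bipartite graph. In general, the components of this graph
partition $A$ into the classes of a congruence.

We quote three results. For the first, take a minimal Taylor reduct
\cite{bbbkz}. The second is the Absorption Theorem of \cite{bk}, in the
ternary form that comes from Zhuk's theory of centers \cite{bbbkz,zhuk}.
For the third see \cite{bks,hm}.

\begin{thm}\label{quoted}
Let $\m A$ be a Taylor algebra.
\begin{enumerate}
\item $\m A$ has a Taylor term reduct $\m A^\circ$ in which absorption is
transitive: if $B$ absorbs $\m A^\circ$ and $C$ absorbs the subalgebra $\m B$
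of $\m A^\circ$, then $C$ absorbs $\m A^\circ$.
\item If $\m A$ is absorption-free, then $A^2$ is the only linked subdirect
subuniverse of $\m A^2$.
\item If $\m A$ is abelian, then $x-y+z$ is a term operation of $\m A$ for
some abelian group structure on $A$.
\end{enumerate}
\end{thm}

The next lemma is a variant of known facts about absorption-free algebras
\cite{bbbkz,bk,zhuk}. We prove it in the form we need.

\begin{lm}\label{linear}
Let $\m D$ be an absorption-free Taylor algebra.
\begin{enumerate}
\item The finite powers of $\m D$ are absorption-free.
\item A linked subdirect relation $R\le\m D^i\times\m D^j$ equals
$D^i\times D^j$.
\item Let $Q$ be a proper subuniverse of $\m D^k$, $k\ge2$, whose projection
to any two coordinates is $D^2$. Then there are an abelian group $G$ and maps
$\varphi_i\colon D\to G$ $(i<k)$, not all constant, such that
$\sum_{i<k}\varphi_i(a_i)=0$ for all $\m a\in Q$.
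\end{enumerate}
\end{lm}

\begin{proof}
For (1), let $B$ absorb a product $\m A_1\times\m A_2$ of absorption-free
algebras. Its first projection is $A_1$. By idempotence each fiber
$\{b:(a,b)\in B\}$ absorbs $\m A_2$, and so equals $A_2$.

For (2), apply Theorem~\ref{quoted}~(2) to $\m D^i\times\m D^j$ and the linked
subdirect relation $\{((a,b),(a',b')):(a,b')\in R\}$.

For (3), choose a minimal set of coordinates on which the projection $Q'$ of
$Q$ is not full. We may number them $0,\dots,m$, and we have $m\ge2$. The
relation $Q'\le\m D\times\m D^m$ is subdirect, and by (2) it is not linked.
Let $\rho$ be a maximal congruence of $\m D$ above the congruence given by the
components, and let $\m M=\m D/\rho$. The rule
\[
f(a_1,\dots,a_m)=a_0/\rho\qquad\text{for }(a_0,\dots,a_m)\in Q'
\]
defines a homomorphism $f\colon\m D^m\to\m M$. If all but one of its variables
are fixed, the resulting homomorphism $\m D\to\m M$ is onto, because the
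projection of $Q'$ that omits this variable is full.

\begin{clm}\label{kernel}
The kernel of $f(-,\m b)$ does not depend on $\m b\in D^{m-1}$. The same holds
for each of the other variables.
\end{clm}

\begin{cproof}
Let
\[
K=\{((a,a'),\m b):f(a,\m b)=f(a',\m b)\}\le\m D^2\times\m D^{m-1}.
\]
Its projection $P$ to $D^2$ is the union of the kernels, each of which is a
maximal congruence. If two of them differ, then $P$ is linked, so $P=D^2$ by
(2). Then $K$ is subdirect. It is linked, since $(a,a)$ is adjacent to every
$\m b$. By (2) it is full, which contradicts the surjectivity of $f(-,\m b)$.
\end{cproof}

Fix $d\in D$ and put $o=f(d,\dots,d)$. For $1\le i\le m$ let
$\varphi_i(a)=f(d,\dots,a,\dots,d)$, with $a$ in place $i$. By
Claim~\ref{kernel} there is a homomorphism $g\colon\m M^m\to\m M$ with
\[
f(a_1,\dots,a_m)=g(\varphi_1(a_1),\dots,\varphi_m(a_m)).
\]
It is onto in each variable, and $g(o,\dots,z,\dots,o)=z$ for every position
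of $z$.

Let $h(z,z')=g(z,z',o,\dots,o)$. Given tuples $\m a,\m b$ from $M$, choose
$\m a'$ with $h(a_i,a_i')=b_i$ for all $i$. For every term $t$ and tuple
$\m c$ we have
\[
t(\m b,\m c)=h\bigl(t(\m a,\m c),\,t(\m a',o,\dots,o)\bigr).
\]
This implies \eqref{tc}, so $\m M$ is abelian. Give $M$ the group structure of
Theorem~\ref{quoted}~(3), translated so that its zero is $o$. Since $g$
preserves $x-y+z$ and $o$, it is additive, and hence
$g(z_1,\dots,z_m)=z_1+\dots+z_m$. To finish, put $\varphi_0(a)=-(a/\rho)$, and
put $\varphi_i=0$ for $i>m$.
\end{proof}

We now show that, over a perfect algebra, crosses rule out the linear
equations of Lemma~\ref{linear}~(3).

\begin{thm}\label{main2}
Let $\m N$ be a perfect algebra with a Taylor term reduct $\m N^\circ$. Let
$\m D$ be an absorption-free subalgebra of $\m N^\circ$ that absorbs
$\m N^\circ$. Suppose that $R\le\m N^k$, $k\ge2$, and that the projection of
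$R$ to any two coordinates contains a cross and meets $D^2$. Then
$D^k\subseteq R$.
\end{thm}

\begin{proof}
Absorption refers to the operations of $\m N^\circ$ throughout. Let $w$
witness that $D$ absorbs $\m N^\circ$, and put $Q=R\cap D^k$.

\begin{clm}\label{pairs}
The projection of $Q$ to any two coordinates is $D^2$.
\end{clm}

\begin{cproof}
Let $E$ be the projection of $R$ to two coordinates. As it contains a cross,
it is subdirect and contains $\{a\}\times N$ for some $a$. The set $E\cap D^2$
absorbs $E$. So its projections absorb $\m N^\circ$, and therefore equal $D$.

We check, as in \cite{bk}, that $E\cap D^2$ is linked. Given $d,d'\in D$,
choose $e,e'\in D$ with $(e,d),(e',d')\in E$. Consecutive members of the
sequence
\[
d=w(d,d,d),\quad w(d',d,d),\quad w(d',d',d),\quad w(d',d',d')=d'
\]
have the common left neighbors $w(a,e,e)$, $w(e',a,e)$ and $w(e',e',a)$,
respectively, and these lie in $D$. By Lemma~\ref{linear}~(2) we get
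$D^2\subseteq E$.

Next, for any $j\ge2$ coordinates there is a tuple in $R$ whose entries in
these coordinates lie in $D$. This holds for $j=2$. For $j\ge3$, induction
gives three tuples that each have at most one exceptional entry, in three
different places, and we apply $w$ to them. Thus $Q$ is nonempty, and it
absorbs $R$. Its projection to our two coordinates absorbs $E$ and lies in
$D^2\subseteq E$. By Lemma~\ref{linear}~(1) it equals $D^2$.
\end{cproof}

Suppose that $Q\ne D^k$. Take maps $\varphi_i$ as in Lemma~\ref{linear}~(3),
numbered so that $\varphi_0$ is not constant. Choose $\m a,\m a'\in Q$ with
$\varphi_0(a_0)\neq\varphi_0(a_0')$. Each of the maps
\[
\m z\mapsto w(\m z,\m a,\m a),\qquad
\m z\mapsto w(\m a',\m z,\m a),\qquad
\m z\mapsto w(\m a',\m a',\m z)
\]
sends $R$ into $Q$. For at least one of them, $\varphi_0$ separates the
$0$-th entries of the images of $\m a$ and $\m a'$. This map acts
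coordinatewise, say by $\pi_i\colon N\to D$. Put $\psi_i=\varphi_i\circ\pi_i$.
Then $\psi_0$ is not constant, and
\begin{equation}\label{invariant}
\sum_{i<k}\psi_i(z_i)=0\qquad\text{for all }\m z\in R.
\end{equation}

We show that $\psi_0$ has degree less than $k-1$ on the full algebra $\m N$.
Let $f$ be a $(k-1)$-ary polynomial of $\m N$, and let $b_i^0,b_i^1\in N$ for
$1\le i<k$. The projection of $R$ to the coordinates $0,i$ contains a cross.
Hence there are $\m z_i^0,\m z_i^1\in R$ that agree in coordinate $i$ and
whose $0$-th entries are $b_i^0,b_i^1$. Lift the constants of $f$ through
coordinate $0$ to obtain a polynomial $\hat f$ of $R$, and consider the tuples
\[
\hat f(\m z_1^{e_1},\dots,\m z_{k-1}^{e_{k-1}})\in R,
\qquad e\in\{0,1\}^{k-1}.
\]
Add the equations \eqref{invariant} for these tuples, with signs
$(-1)^{e_1+\dots+e_{k-1}}$. For $i\ge1$ the $i$-th entry does not depend on
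$e_i$, so the terms involving $\psi_i$ cancel. What remains is \eqref{degree}
for $\psi_0$. By Lemma~\ref{basics}~(3) the map $\psi_0$ is constant, a
contradiction.
\end{proof}

For congruence meet-semidistributive varieties, terms of the following kind
were obtained by Brady \cite{brady}; see also \cite{jmmm,kkvw}. The difference
here is that the subalgebras of $\m N$ may have abelian quotients.

\begin{cor}\label{local}
Let $\m N$ be a perfect Taylor algebra generated by $u$ and $v$. There is an
element $c\in N$ with the following property. Let $\mathcal I$ be any family
of nonempty subsets of $[n]=\{1,\dots,n\}$ such that $I\cup J\ne[n]$ for all
$I,J\in\mathcal I$. Then some $n$-ary term takes the value $c$, for every
$I\in\mathcal I$, at the tuple that has $v$ in the places in $I$ and $u$
elsewhere.
\end{cor}

\begin{proof}
We may assume that $u\ne v$. The lists of values of $n$-ary terms at these
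tuples form a subdirect relation $R_{\mathcal I}\le\m N^{\mathcal I}$, and we
may assume that $|\mathcal I|\ge2$. Put
\[
S=\langle(u,u),(u,v),(v,u)\rangle,\qquad
T=\langle(u,u),(u,v),(v,v)\rangle.
\]
These subuniverses of $\m N^2$ contain $\cross(\{u\},\{u\})$ and
$\cross(\{u\},\{v\})$, respectively. Given two members of $\mathcal I$, name
them $I,J$ so that $J\not\subseteq I$. The hypotheses on $\mathcal I$ imply
that the projection of $R_{\mathcal I}$ to the coordinates $I,J$ contains $S$
or $T$.

Let $\m N^\circ$ be as in Theorem~\ref{quoted}~(1). The relation $T$ contains
the diagonal. So by Theorem~\ref{main2} it suffices to find an absorption-free
$\m D$ that absorbs $\m N^\circ$ and satisfies $S\cap D^2\ne\emptyset$. Any
$c\in D$ will then work for all $\mathcal I$.

Choose $\ell>2^{|N|}$, and let $R\le\m N^\ell$ be the relation belonging to
the family of all singletons of $[\ell]$. Its binary projections all equal
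$S$. Regard $R$ as a subalgebra of $(\m N^\circ)^\ell$, and pass to proper
absorbing subuniverses repeatedly until an absorption-free $R'$ is reached.
Each of the $\ell$ coordinate projections of $R'$ is absorption-free, and by
transitivity it absorbs $\m N^\circ$. Two of these projections are the same
set $D$, and then $S\cap D^2\neq\emptyset$.
\end{proof}

\section{The role of finiteness}\label{finite}

We return to a variety $\V$ and its algebra $\m F$ of idempotent binary terms.
Although $\m F$ need not be perfect, a finite $\m F$ without a blocker has a
perfect subalgebra that is large enough for our purpose. We find it by the
usual iteration of a difference term.

\begin{lm}\label{perfect}
If $\m F$ is finite and has no difference term blocker, then there is a term
$p$ such that $p(x,x,y)=y$ and the subalgebra of $\m F$ generated by $x$ and
$p(x,y,y)$ is perfect.
\end{lm}

\begin{proof}
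Let $p_1$ be as in Theorem~\ref{main1}~(3), and define
\[
p_{n+1}(x,y,z)=p_1\bigl(x,\,p_n(x,y,y),\,p_n(x,y,z)\bigr).
\]
By induction $p_n(x,x,y)=y$ for all $n$. The elements $b_n=p_n(x,y,y)$ satisfy
$b_{n+1}=b_1(x,b_n)$, so the subalgebras $\m N_n=\langle x,b_n\rangle$ form a
descending chain. Choose $n$ with $\m N_n=\m N_{n+1}=:\m N$.

The homomorphism $\m F\to\m N$ with $x\mapsto x$, $y\mapsto b_n$ sends
$(x,b_1)\in\lambda_{\m F}$ to $(x,b_{n+1})$, so this pair lies in
$\lambda_{\m N}$. The $\lambda_{\m N}$-class of $x$ is therefore a subuniverse
containing the generators $x,b_{n+1}$ of $\m N$. Hence $\m N$ is perfect, and
we take $p=p_n$.
\end{proof}

\begin{thm}\label{main3}
Let $\V$ be a variety for which $\m F$ is finite, for instance a locally
finite variety. The following are equivalent.
\begin{enumerate}
\item $\V$ has a difference term.
\item $\m F$ has no difference term blocker.
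\item $\V$ has terms $p,q,r,s$ satisfying \eqref{system}.
\end{enumerate}
Moreover, in any variety, \eqref{system} implies that $p$ is a difference
term.
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is part of Theorem~\ref{main1}.

For $(2)\Rightarrow(3)$, take $p$ from Lemma~\ref{perfect} and let
$b=b(x,y)=p(x,y,y)$. The algebra $\m N=\langle x,b\rangle$ is perfect, and it
is Taylor by Theorem~\ref{main1}. Apply Corollary~\ref{local} with $u=x$,
$v=b$ and $n=3$ to the two families
\[
\{\{1\},\{2\},\{3\}\}\qquad\text{and}\qquad\{\{2\},\{3\},\{2,3\}\}.
\]
We obtain $c\in F$ and idempotent ternary terms $g,h$ with
\begin{align*}
g(b,x,x)=g(x,b,x)=g(x,x,b)&=c,\\
h(x,b,x)=h(x,x,b)=h(x,b,b)&=c.
\end{align*}
Define
\begin{align*}
q(x,y,z)&=g\bigl(b(x,y),\,b(x,z),\,b(x,z)\bigr),\\
s(x,y,z)&=g\bigl(x,\,b(x,y),\,b(x,z)\bigr),\\
r(x,y,z)&=h\bigl(x,\,b(x,y),\,b(x,z)\bigr).
\end{align*}
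Since $b(x,x)=x$, all six expressions on the second line of \eqref{system}
equal $c$. For the first line, we have $p(x,x,y)=y$ and
\[
q(x,y,y)=g(b,b,b)=p(x,y,y),\qquad q(x,x,y)=g(x,b,b)=s(x,y,y).
\]
These equalities hold in the free algebra, so they are identities of $\V$.

It remains to prove the last statement, which includes $(3)\Rightarrow(1)$.
Setting $y=x$ in \eqref{system} shows that the four terms are idempotent. Let
$(a,b)$ lie in an abelian congruence. We use \eqref{tc} three times, each time
changing the last variable.

From $r(a,a,b)=r(a,b,b)$ we get $a=r(a,a,a)=r(a,b,a)$. Thus all expressions on
the second line of \eqref{system} take the value $a$ at $(x,y)=(a,b)$. From
$s(a,a,a)=s(a,b,a)$ we now get $s(a,b,b)=s(a,a,b)=a$. Finally, from
$q(a,a,a)=q(a,b,a)$ we get $q(a,b,b)=q(a,a,b)$. Hence
\[
p(a,b,b)=q(a,b,b)=q(a,a,b)=s(a,b,b)=a.\qedhere
\]
\end{proof}

\begin{exmp}
If $p$ is a Maltsev term, then \eqref{system} holds with $q=r=s=x$. If $q$ is
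a majority term, it holds with $p=z$ and $r=s=x$. In semilattices it holds
with $p=z$, $q=y\wedge z$ and $r=s=x\wedge y\wedge z$.
\end{exmp}

\section{A congruence inclusion}\label{inclusion}

For congruences $\alpha,\beta,\gamma$, define increasing sequences by
$\beta_0=\beta$, $\gamma_0=\gamma$ and
\[
\beta_{n+1}=\beta\vee(\alpha\wedge\gamma_n),\qquad
\gamma_{n+1}=\gamma\vee(\alpha\wedge\beta_n).
\]
Inclusions built from these sequences, with an index that depends on the
variety, are familiar in the study of difference terms
\cite{ks-comm,lipparini}. In the locally finite case we obtain a fixed index.

\begin{cor}
Every locally finite variety with a difference term satisfies the congruence
inclusion
\[
\alpha\cap(\beta\circ\gamma)\subseteq
(\alpha\wedge\gamma_4)\circ\gamma\circ\beta.
\]
\end{cor}

\begin{proof}
Take terms satisfying \eqref{system}, and write $c(x,y)$ for the common value
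of its second line. Let $a\mathrel\alpha e$ and
$a\mathrel\beta m\mathrel\gamma e$. For a ternary term $t$ write
$\hat t=t(a,m,e)$, and put $c_1=c(a,m)$ and $c_2=c(a,e)$. Then
\[
a\mathrel\beta c_1\mathrel\gamma c_2\mathrel\alpha a
\qquad\text{and}\qquad
c_1\mathrel{(\alpha\wedge\gamma)}\hat r\mathrel\beta c_2.
\]
Hence $a,c_1,c_2$ lie in one $\beta_1$-class, and so in one $\gamma_2$-class.

Since $c_1\mathrel\alpha\hat s\mathrel\beta c_2$, we get
$\hat s\mathrel{\gamma_2}c_1$. The element $s(a,e,e)=q(a,a,e)$ is
$\gamma$-related to $\hat s$ and $\alpha$-related to $a$, so it is
$\beta_3$-related to $a$. It is also $\beta$-related to $\hat q$. Therefore
$\hat q\mathrel{(\alpha\wedge\beta_3)}c_1$, which gives
$\hat q\mathrel{\gamma_4}a$. We conclude that
\[
a\mathrel{(\alpha\wedge\gamma_4)}q(a,e,e)=p(a,e,e)
\mathrel\gamma\hat p\mathrel\beta p(a,a,e)=e.\qedhere
\]
\end{proof}

\end{document}
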